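\documentclass[a4paper,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\NA}{NA}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title[Read norms and the Radon--Nikod\'ym property]{Read norms, Chebyshev subspaces and the Radon--Nikod\'ym property}
\author{Claude}
\date{Autonomous unpublished manuscript}

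\begin{abstract}
Read constructed a Banach space with no proximinal subspace of codimension two, and Rmoutil showed that its set of norm-attaining functionals contains no plane. We prove that no such example has the Radon--Nikod\'ym property. In an infinite-dimensional space with this property, a generic subspace of any given finite codimension is proximinal, and the set of norm-attaining functionals contains an infinite-dimensional linear subspace and a translate of every compact set. This is new even for renormings of $\ell_1$. We then show that a separable infinite-dimensional Banach space has the Radon--Nikod\'ym property if and only if it has a Chebyshev subspace of codimension two in every equivalent norm. In that case a generic subspace of any given finite codimension is Chebyshev. Finally, we construct norms like Read's on all separable spaces containing $L_1[0,1]$, so such norms do not require a copy of $c_0$.
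\end{abstract}

\maketitle

\section{Introduction}
Charles Read \cite{Read} found a renorming $\mathcal R$ of $c_0$ for which the answer to the following question of Singer \cite[Problem~2.1]{Singer}, about an infinite-dimensional Banach space $X$, is negative:
\begin{itemize}
\item[(S)] Given $n\geq 2$, does $X$ have a proximinal subspace of codimension $n$?
\end{itemize}
Here a subspace is \emph{proximinal} if every point of $X$ has a nearest point in it, and it is \emph{Chebyshev} if every point of $X$ has exactly one. Rmoutil \cite{Rmoutil} proved that $\mathcal R$ also settles in the negative a question of Godefroy \cite[Problem~III]{Godefroy} on the set $\NA(X)$ of functionals that attain their supremum on the unit ball:
\begin{itemize}
\item[(G)] Does $\NA(X)$ contain a two-dimensional linear subspace?
\end{itemize}
An equivalent norm for which (G) fails is called a \emph{Read norm}. The annihilator of a proximinal subspace of finite codimension lies in $\NA(X)$, so (S) fails for a Read norm as well.

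Kadets, L\'opez-P\'erez and Mart\'{\i}n \cite{KLM} studied the geometry of $\mathcal R$ and found, among other things, that all slices of its unit ball have diameter at least $2/3$. With Werner \cite{KLMW}, they constructed Read norms on all closed subspaces of $\ell_\infty$ containing a copy of $c_0$, and Mart\'{\i}n \cite{Martin1,Martin2} gave refined examples, which again contain $c_0$. One would like to know which isomorphic properties of a space allow the phenomenon and which forbid it. Reflexivity trivially forbids it. The case of spaces with the Radon--Nikod\'ym property (RNP) was considered in \cite[Section~5]{KLMW} and remained undecided. It is shown there that the construction of that paper cannot be applied to such a space, and that $\NA(X)$ contains the \emph{rational} span of a linearly independent sequence \cite[Proposition~5.6]{KLMW}. As far as we know, it has been open whether $\ell_1$ or $L_1[0,1]$ has a Read norm.

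We prove the following statements about an infinite-dimensional Banach space $X$:
\begin{itemize}
\item[(a)] if $X$ has the RNP, then for every $n$ the kernel of a generic operator from $X$ onto $\R^n$ is proximinal;
\item[(b)] if $X$ has the RNP, then $\NA(X)$ contains a linear subspace of dimension continuum and a translate of every $\sigma$-compact subset of $X^*$;
\item[(c)] if $X$ is separable and has the RNP, then the generic kernel in (a) is a Chebyshev subspace;
\item[(d)] if $X$ is separable and fails the RNP, then it has an equivalent norm with no Chebyshev subspace of finite codimension greater than one;
\item[(e)] if $X$ is separable, and either it contains a copy of $L_1[0,1]$ or $\NA(X)$ does not span $X^*$, then $X$ has a Read norm.
\end{itemize}
So both (S) and (G) have a positive answer in every space with the RNP, and (c) and (d) together characterize the RNP of separable spaces in terms of best approximation. In particular, $\ell_1$ has no Read norm, while $L_1[0,1]$ has one.

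For $n=1$, assertions (a) and (c) follow from the theorem of Phelps and Bourgain that a generic functional strongly exposes the unit ball \cite{Phelps,Bourgain}. Intersecting countably many residual sets leads from there to rational spans, but a plane contains uncountably many directions which must be treated at once. We give up strong exposure (see Remark~\ref{rem:limits}) and work in the bidual. The main observation is that a single rank-one perturbation can push a weak$^*$ compact convex set lying at positive distance from $X$ off a whole compact family of supporting hyperplanes. Such sets were used by Ghoussoub and Maurey \cite{GM1,GM2}, who embedded every separable space with the RNP into the dual of a separable space so that its complement is a countable union of them. Our decomposition of the bidual ball is inspired by theirs, although we do not use their results and do not need separability.

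The uniqueness part of (c) comes from a theorem of Ewald, Larman and Rogers \cite{ELR}; for Chebyshev subspaces of finite-dimensional spaces, see Zalgaller \cite{Zalgaller}. Codimension cannot be replaced by dimension in (c), as {\O}rno \cite{Orno} constructed a separable reflexive space with no non-zero finite-dimensional Chebyshev subspace. For (e) we use a nonlinear variant of a renorming of Debs, Godefroy and Saint Raymond \cite[Theorem~9]{DGS}, which also appears in \cite[Lemma~11]{KLM}.

We close the introduction with notation. All spaces are real. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$, and we regard $X$ as a subspace of $X^{**}$. The spaces of bounded and of compact operators are $\mathcal L(X,Y)$ and $\mathcal K(X,Y)$, and $k\otimes y$ is the operator $x\mapsto k(x)y$. A property holds for a \emph{generic} element of a complete metric space if it holds outside a meager set. For a non-empty bounded set $M\subset X^{**}$ we put
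$$
h_M(f)=\sup\{\xi(f)\colon \xi\in M\}\qquad (f\in X^*).
$$
A \emph{slice} of $M$ is a set $\{\xi\in M\colon \xi(f)\geq c\}$ with $f\in X^*$ and $c<h_M(f)$. A non-empty closed bounded convex set $C\subset X$ has the RNP if each of its non-empty closed convex subsets has slices of arbitrarily small diameter. The space $X$ has the RNP if $B_X$ has it or, equivalently, if every operator from $L_1[0,1]$ into $X$ is represented by a bounded Bochner integrable function. See \cite{Bourgin,DU} for these facts.

Finally, if $T\colon X\longrightarrow\R^n$ is onto, then $\overline{T(B_X)}$ is a copy of the unit ball of $X/\ker T$. Hence $\ker T$ is proximinal if and only if $T(B_X)$ is closed, and $\ker T$ is Chebyshev if and only if every boundary point of $\overline{T(B_X)}$ has exactly one preimage in $B_X$. When $\dim X\geq n$, the surjections form a dense open subset of $\mathcal L(X,\R^n)$.

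\section{The results}

We begin with the solution of (S) for spaces with the RNP. Neither the symmetry of the unit ball nor its interior plays any role.

\begin{theorem}\label{thm:prox}
Let $C$ be a subset with the RNP of a Banach space $X$ and let $n\in\N$. Then $T(C)$ is closed for a generic $T\in\mathcal L(X,\R^n)$. In particular, an infinite-dimensional Banach space with the RNP has proximinal subspaces of every finite codimension, and it admits no Read norm.
\end{theorem}

We will deduce this from a more flexible statement, which also gives (b).

\begin{prop}\label{prop:main}
Let $X$, $Y$ be Banach spaces, let $C\subset X$ have the RNP, and let $y_0\in Y$. Let $\mathcal A$ be a closed affine subspace of $\mathcal K(X,Y)$ such that $T+k\otimes y_0\in\mathcal A$ for all $T\in\mathcal A$ and $k\in X^*$. Then a generic $T\in\mathcal A$ has the following property: for every $u\in Y^*$ with $u(y_0)>0$, all the points at which $u$ attains its maximum on $\overline{T(C)}$ belong to $T(C)$.
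\end{prop}

Until the end of the proof we keep these hypotheses and assume, as we may, that $C\subset B_X$. Let $K$ be the weak$^*$ closure of $C$ in $X^{**}$, so that $K\cap X=C$ and $h_K=h_C$. For compact $T$, the map $T^{**}\colon K\longrightarrow Y$ is weak$^*$-to-norm continuous and $T^{**}(K)=\overline{T(C)}$. Denote by $\mathcal W$ the family of non-empty weak$^*$ compact convex subsets of $K$, and call $M\in\mathcal W$ \emph{remote} if
$$
\dist(M,X)=\inf\{\|\xi-x\|\colon \xi\in M,\ x\in X\}>0.
$$
For $m\in\N$ and $M\in\mathcal W$, write
\begin{align*}
U_m&=\{u\in Y^*\colon u(y_0)=1,\ \|u\|\leq m\},\\
N(M,m)&=\{T\in\mathcal A\colon h_M(T^*u)=h_C(T^*u)\text{ for some }u\in U_m\}.
\end{align*}
We need two lemmas. The first one does not use the RNP.

\begin{lemma}\label{lem:push}
If $M\in\mathcal W$ is remote, then $N(M,m)$ is nowhere dense in $\mathcal A$ for every $m\in\N$.
\end{lemma}

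\begin{proof}
Let $d=\dist(M,X)$, and fix $T\in\mathcal A$ and $\eps>0$. As $T(C)$ is totally bounded, there is a finite set $F\subset C$ such that
$$
h_F(T^*u)\geq h_C(T^*u)-\eps d/4\qquad (u\in U_m).
$$
The weak$^*$ compact convex set $M+\frac d2B_{X^{**}}$ misses the weak$^*$ closed subspace $\lin F$. Separating them, we get $k\in S_{X^*}$ which vanishes on $F$ and satisfies $h_M(k)\leq -d/2$. Put $S=T+\eps k\otimes y_0\in\mathcal A$. For every $u\in U_m$ we have $S^*u=T^*u+\eps k$, and therefore
\begin{align*}
h_M(S^*u)&\leq h_C(T^*u)-\eps d/2,\\
h_C(S^*u)&\geq h_F(S^*u)=h_F(T^*u)\geq h_C(T^*u)-\eps d/4.
\end{align*}
Since $h_M$ and $h_C$ are $1$-Lipschitz, the open ball with center $S$ and radius $\eps d/(8m)$ misses $N(M,m)$. As $\|S-T\|=\eps\|y_0\|$, this proves the lemma.
\end{proof}

\begin{lemma}\label{lem:slice}
For every $L\in\mathcal W$ and $\eps>0$, there is a slice of $L$ which is remote or has diameter at most $\eps$.
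\end{lemma}

\begin{proof}
Suppose that no slice of $L$ is remote. For $\eta>0$, let $D_\eta$ be the set of $x\in X$ with $\dist(x,L)\leq\eta$. There are points of $X$ arbitrarily close to every slice of $L$, so
$$
h_L(f)\leq h_{D_\eta}(f)\leq h_L(f)+\eta\|f\|\qquad (f\in X^*).
$$
The functions $h_{D_\eta}$ are weak$^*$ lower semicontinuous, hence so is the restriction of $h_L$ to any ball of $X^*$. By the Krein--\v{S}mulian theorem, applied to its sublevel sets, the sublinear function $h_L$ is weak$^*$ lower semicontinuous on $X^*$. It is therefore the supremum of the elements of $X$ which it dominates, and these are exactly the elements of $D=L\cap X$. Thus $h_L=h_D$, which means that $L$ is the weak$^*$ closure of $D$.

Now $D$ is a non-empty closed convex subset of $C$, so it has a slice $\{x\in D\colon f(x)\geq c\}$ of diameter at most $\eps$. The weak$^*$ closure of this slice has the same diameter, and it contains the slice $\{\xi\in L\colon \xi(f)\geq c'\}$ whenever $c<c'<h_L(f)$.
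\end{proof}

We will use Lemma~\ref{lem:slice} to cut $K$ into pieces, and Lemma~\ref{lem:push} to discard the remote ones. There may be uncountably many pieces, but at a given scale only finitely many of them matter near a given compact operator.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We first define sets $M_s\in\mathcal W$, indexed by a tree of finite sequences $s$ of ordinals. We write $|s|$ for the length of $s$, $s|i$ for its initial segment of length $i$, and $s\alpha$ for $s$ followed by $\alpha$. Let $M_\emptyset=K$. Given $M_s$, put $L_{s,0}=M_s$. As long as $L_{s,\alpha}\neq\emptyset$, use Lemma~\ref{lem:slice} to choose a slice
$$
M_{s\alpha}=\{\xi\in L_{s,\alpha}\colon \xi(f)\geq c\}
$$
which is remote or has diameter at most $1/(|s|+1)$, and let $L_{s,\alpha+1}=\{\xi\in L_{s,\alpha}\colon \xi(f)\leq c\}$. At limit ordinals take intersections. The weak$^*$ compact convex sets $L_{s,\alpha}$ decrease strictly, so the process ends with the empty set. By construction,
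\begin{equation}\label{eq:pieces}
L_{s,\alpha}\setminus L_{s,\alpha+1}\subset M_{s\alpha}\subset M_s.
\end{equation}

Next we define the exceptional set. For a node $s\alpha$ of the tree and $T\in\mathcal A$, let
$$
\Delta_{s\alpha}(T)=\sup\bigl\{\dist\bigl(T^{**}\xi,\,T^{**}(L_{s,\alpha+1})\bigr)\colon \xi\in L_{s,\alpha}\bigr\},
$$
where the distance to the empty set is $+\infty$. Clearly,
\begin{equation}\label{eq:lip}
\Delta_{s\alpha}(S)\leq\Delta_{s\alpha}(T)+2\|S-T\|\qquad (S,T\in\mathcal A).
\end{equation}
For fixed $s$, $T$ and $\eta>0$, only finitely many $\alpha$ satisfy $\Delta_{s\alpha}(T)>\eta$. Indeed, for each such $\alpha$ pick a point of $T^{**}(L_{s,\alpha})$ at distance greater than $\eta$ from $T^{**}(L_{s,\alpha+1})$. These points form an $\eta$-separated family in the compact set $T^{**}(K)$.

For $j,m\in\N$ and $|s|=j$, put
$$
O(s,m)=\{T\in\mathcal A\colon \Delta_{s|i}(T)>1/m\text{ for } i=1,\dots,j\}.
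$$
By the previous paragraph and induction on $j$, a given $T$ belongs to $O(s,2m)$ for only finitely many $s$ of length $j$. By \eqref{eq:lip}, the ball with center $T$ and radius $1/(4m)$ can meet $O(s,m)$ only for those $s$. So for fixed $j$ and $m$ the family $\{O(s,m)\colon |s|=j\}$ is locally finite. A locally finite union of nowhere dense sets is nowhere dense, and hence Lemma~\ref{lem:push} shows that
$$
N_{j,m}=\bigcup\bigl\{O(s,m)\cap N(M_s,m)\colon |s|=j,\ M_s\text{ is remote}\bigr\}
$$
is nowhere dense in $\mathcal A$.

Let $T\in\mathcal A$ lie outside the meager set $\bigcup_{j,m}N_{j,m}$. Suppose that $u\in Y^*$, with $u(y_0)>0$, attains its maximum on $\overline{T(C)}$ at $y$. We may assume that $u(y_0)=1$. We have to show that the non-empty weak$^*$ compact set
$$
P=\{\xi\in K\colon T^{**}\xi=y\}
$$
meets $X$. If $P$ meets $M_s$, then by compactness the first ordinal $\beta$ with $P\cap L_{s,\beta}=\emptyset$ is a successor, say $\beta=\alpha+1$. Then $P$ meets $M_{s\alpha}$ by \eqref{eq:pieces}. Moreover $\Delta_{s\alpha}(T)>0$, because $y$ belongs to $T^{**}(L_{s,\alpha})$ but not to the compact set $T^{**}(L_{s,\alpha+1})$. Starting from the root, we obtain nodes $s_1,s_2,\dots$, each extending the previous one, such that
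$$
|s_j|=j,\qquad P\cap M_{s_j}\neq\emptyset,\qquad \Delta_{s_j}(T)>0\qquad (j\in\N).
$$
Fix $j$. For large $m$ we have $T\in O(s_j,m)$ and $u\in U_m$. Since $M_{s_j}$ meets $P$, we also have $h_{M_{s_j}}(T^*u)=u(y)=h_C(T^*u)$, so $T\in N(M_{s_j},m)$. But $T\notin N_{j,m}$, and therefore $M_{s_j}$ is not remote. Thus $M_{s_j}$ is at distance zero from $X$ and has diameter at most $1/j$. By compactness there is $\xi\in P\cap\bigcap_jM_{s_j}$, and $\dist(\xi,X)\leq 1/j$ for every $j$. Hence $\xi\in K\cap X=C$ and $y=T\xi$.
\end{proof}

\begin{corollary}\label{cor:compact}
Let $C\subset X$ have the RNP and let $Y$ be a separable Banach space. For a generic $T\in\mathcal K(X,Y)$, every point at which some non-zero functional attains its maximum on $\overline{T(C)}$ belongs to $T(C)$. In particular, every element of $T^*(Y^*)$ attains its supremum on $C$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:main} with $\mathcal A=\mathcal K(X,Y)$ and with $y_0$ running through a countable dense subset of $Y$. The last assertion follows because $\overline{T(C)}$ is compact.
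\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prox}]
A convex subset of $\R^n$ contains the interior of its closure, and at each of the remaining points of the closure some non-zero functional attains its maximum. So the first assertion is the case $Y=\R^n$ of Corollary~\ref{cor:compact}. For the second one, take as $C$ the unit ball of any equivalent norm.
\end{proof}

Concerning (G), we get much more than finite-dimensional subspaces.

\begin{corollary}\label{cor:NA}
Let $X$ be an infinite-dimensional Banach space with the RNP.
\begin{itemize}
\item[(i)] Every separable subset of $X^*$ lies in the closure of a linear subspace of dimension continuum which is contained in $\NA(X)$.
\item[(ii)] If $A\subset X^*$ is $\sigma$-compact in norm, then $k+A\subset\NA(X)$ for a generic $k\in X^*$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) For $f\in X^*$ and $\eta>0$, the set of $T\in\mathcal K(X,\ell_2)$ with $\dist(f,T^*(\ell_2))<\eta$ is open. It is also dense: if $T$ has finite rank and $e$ is a unit vector orthogonal to its range, then $(T+\eps f\otimes e)^*e=\eps f$. So, given an infinite-dimensional separable subspace $W$ of $X^*$, a generic $T$ satisfies $W\subset\overline{T^*(\ell_2)}$ and, by Corollary~\ref{cor:compact}, $T^*(\ell_2)\subset\NA(X)$. The space $T^*(\ell_2)$ is linearly isomorphic to an infinite-dimensional separable Hilbert space, so its dimension is the continuum.

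(ii) We may assume that $A$ is compact and non-empty. Then the operator $T_0\colon X\longrightarrow\ell_\infty(A)$ given by $T_0x=(a(x))_{a\in A}$ is compact. Apply Proposition~\ref{prop:main} to $C=B_X$, the constant function $y_0=1$, and $\mathcal A=\{T_0+k\otimes y_0\colon k\in X^*\}$, which is isometric to $X^*$. It remains to note that the evaluation $\delta_a$ at $a\in A$ satisfies $\delta_a(y_0)=1$ and $(T_0+k\otimes y_0)^*\delta_a=a+k$.
\end{proof}

By (ii), every finite-dimensional subspace $E\subset\NA(X)$ can be enlarged, since $E+\R k\subset\NA(X)$ for a generic $k$.

\begin{remark}\label{rem:limits}
Two natural strengthenings of Corollary~\ref{cor:NA} are false. First, $\NA(X)$ need not contain a \emph{closed} infinite-dimensional subspace. It never does when $X$ is an Asplund space with the Dunford--Pettis property \cite{BG}, and there are isomorphic preduals of $\ell_1$ with the RNP \cite{BD}. Second, $\NA(X)$ cannot be replaced in (ii) by the set of functionals which strongly expose the unit ball. These are the points of Fr\'echet differentiability of the dual norm, and for a suitable renorming of $\ell_2$ they form an Aronszajn null set \cite{MM}. Such a set contains no translate of a compact set of positive measure for a non-degenerate Gaussian measure.
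\end{remark}

We turn to Chebyshev subspaces. Here the existence of a single subspace for each norm already forces the RNP.

\begin{theorem}\label{thm:cheb}
For a separable infinite-dimensional Banach space $X$, the following are equivalent:
\begin{itemize}
\item[(i)] $X$ has the RNP;
\item[(ii)] for every equivalent norm on $X$ and every $n\in\N$, the kernel of a generic $T\in\mathcal L(X,\R^n)$ is a Chebyshev subspace of codimension $n$;
\item[(iii)] for every equivalent norm, $X$ has a Chebyshev subspace of codimension two;
\item[(iv)] for every equivalent norm, $X$ has a Chebyshev subspace of some finite codimension greater than one.
\end{itemize}
\end{theorem}

For uniqueness we use the theorem of Ewald, Larman and Rogers \cite[Theorem~1]{ELR} in the following form: \emph{the unit vectors parallel to non-degenerate segments in the boundary of a compact convex subset of $\R^{n+1}$ form a null set for the surface measure of the sphere.} (For a set with empty interior this is trivial, as the set lies in a hyperplane.)

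\begin{prop}\label{prop:unique}
Let $X$ be a separable Banach space and let $n\in\N$. For a generic $T\in\mathcal L(X,\R^n)$, every boundary point of $\overline{T(B_X)}$ has at most one preimage in $B_X$.
\end{prop}

\begin{proof}
For $k\in X^*$ and $m\in\N$, let $E(k,m)$ be the set of those $T$ for which there are $\xi,\zeta\in B_{X^{**}}$ and a unit vector $u\in\R^n$ such that
$$
T^{**}\xi=T^{**}\zeta,\qquad \langle u,T^{**}\xi\rangle=\|T^*u\|,\qquad (\xi-\zeta)(k)\geq 1/m.
$$
This set is closed, by the weak$^*$ compactness of $B_{X^{**}}$ and the compactness of the sphere. To see that its interior is empty, fix $T$ and consider the compact convex set
$$
Q=\bigl\{(T^{**}\xi,\xi(k))\colon \xi\in B_{X^{**}}\bigr\}\subset\R^{n}\times\R.
$$
Suppose that $T+k\otimes y\in E(k,m)$, with witnesses $\xi$, $\zeta$, $u$. The points of $Q$ corresponding to $\xi$ and $\zeta$ differ by a non-zero multiple of $(-y,1)$, and the non-zero functional $(v,t)\mapsto\langle u,v+ty\rangle$ attains its maximum on $Q$ at both of them. So the boundary of $Q$ contains a segment parallel to $(-y,1)$. By the theorem quoted above, this happens only for $y$ in a Lebesgue null subset of $\R^n$. Thus $T$ is not an interior point of $E(k,m)$.

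Take now a sequence $(k_i)$ in $X^*$ which separates the points of $X$. Every $T$ outside the meager set $\bigcup_{i,m}E(k_i,m)$ has the required property.
\end{proof}

For the converse direction we put the failure of the RNP in a convenient form. If $V\subset Z^*$ is a $1$-norming subspace, we regard $Z$ as a closed subspace of $V^*$.

\begin{lemma}\label{lem:density}
Let $Z$ be a separable Banach space without the RNP, and let $V\subset Z^*$ be a closed separable $1$-norming subspace. There are a compact set $\Omega\subset[1,2]$, a finite Borel measure $\mu$ on $\Omega$, a weak$^*$ continuous map $\psi\colon\Omega\longrightarrow V^*\setminus Z$ and a surjective operator $S\colon L_1(\mu)\longrightarrow Z$ such that
\begin{equation}\label{eq:repr}
v(Sw)=\int_\Omega w(t)\,\langle\psi(t),v\rangle\,d\mu(t)\qquad \bigl(v\in V,\ w\in L_1(\mu)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
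Take a norm-one operator $S_0\colon L_1[0,1]\longrightarrow Z$ which is not representable. We equip $B_{V^*}$ with its weak$^*$ topology, which is compact and metrizable. Choosing Borel representatives of $S_0^*v$ for $v$ in a countable dense $\Q$-linear subspace of $V$, we get a Borel map $\varphi\colon[0,1]\longrightarrow B_{V^*}$ such that $S_0^*v=\langle\varphi(\cdot),v\rangle$ a.e.\ for each $v\in V$. The functions $\|\varphi(\cdot)-z\|$ with $z\in Z$ are Borel, and so is $\dist(\varphi(\cdot),Z)$. If the latter vanished a.e., then $\varphi$ would be a bounded strongly measurable $Z$-valued function representing $S_0$. So there is $\eta>0$ such that $\dist(\varphi(\cdot),Z)>\eta$ on a set of positive measure. By Lusin's theorem, this set contains a compact set $\Omega_0$ of positive measure, consisting of irrational numbers, on which $\varphi$ is continuous.

Let $\Omega_1$ be the Cantor set and let $b\colon\Omega_1\longrightarrow B_{V^*}$ be a continuous surjection. Choose distinct points $s_i\in\Omega_1$ such that the vectors $z_i=b(s_i)$ form a dense subset of $B_Z$. On $\Omega=\Omega_0\times\Omega_1$, let $\mu$ be the product of Lebesgue measure and $\sum_i2^{-i}\delta_{s_i}$, and define
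$$
\psi(r,s)=\varphi(r)+\eta\, b(s).
$$
This map is weak$^*$ continuous and takes no value in $Z$. For $w\in L_1(\mu)$, let $w_i\in L_1[0,1]$ be the function $w(\cdot,s_i)$ extended by zero, and put
$$
Sw=\sum_{i\in\N}2^{-i}\Bigl(S_0w_i+\eta\Bigl(\int_0^1 w_i\Bigr)z_i\Bigr)\in Z.
$$
Then $S$ is bounded and satisfies \eqref{eq:repr}. For $f\in Z^*$ we have $(S^*f)(r,s_i)=(S_0^*f)(r)+\eta f(z_i)$, so
$$
\|S^*f\|_\infty\geq\frac\eta2\,\sup_{i,j}|f(z_i)-f(z_j)|=\eta\|f\|.
$$
Hence $S$ is onto. Finally, $\Omega$ is compact, metrizable and totally disconnected, so we may identify it with a homeomorphic copy inside $[1,2]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cheb}]
Theorem~\ref{thm:prox} and Proposition~\ref{prop:unique} give (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) is clear. Assume now that $X$ fails the RNP. We construct a norm for which (iv) fails.

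Write $X=Z\times\R$ and $e=(0,1)$. The space $Z$ fails the RNP; take $V$, $\Omega$, $\mu$, $\psi$ and $S$ as in Lemma~\ref{lem:density}. Let $B$ be the closure of the set of all pairs $(Sw,\lambda)$ for which there is $\rho\in L_1(\mu)$ with
\begin{equation}\label{eq:ball}
|w|\leq\rho,\qquad \int_\Omega\rho\,d\mu=1,\qquad |\lambda|\leq\int_\Omega t\rho(t)\,d\mu(t).
\end{equation}
The set $B$ is convex and is invariant under a change of sign in either coordinate. With $D=\overline{S(B_{L_1(\mu)})}$ we have
\begin{equation}\label{eq:cylinder}
D\times[-1,1]\subset B\subset D\times[-2,2].
\end{equation}
As $S$ is onto, $B$ is the unit ball of an equivalent norm on $X$. Suppose that $n\geq2$ and that $T\colon X\longrightarrow\R^n$ is a surjection whose kernel is Chebyshev for this norm. In particular, $T(B)$ is a compact convex body.

The image of $T(B)$ in the non-zero space $\R^n/\R Te$ has an exposed point. So there is a functional $u$ on $\R^n$ with $u(Te)=0$ and $\max u(T(B))=1$ for which the face
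$$
G=\{y\in T(B)\colon u(y)=1\}
$$
lies in a translate of $\R Te$. There is $f\in Z^*$ such that $u(T(z,\lambda))=f(z)$ for all $(z,\lambda)\in X$, and $\|S^*f\|_\infty=\sup f(D)=1$. By the Chebyshev property, $T$ maps the closed convex set $H=\{(z,\lambda)\in B\colon f(z)=1\}$ bijectively onto $G$. Thus $H$ is non-empty and has dimension at most one. In view of \eqref{eq:cylinder}, this forces $Te\neq0$ and
\begin{equation}\label{eq:face}
H=\{z_0\}\times[-\lambda_0,\lambda_0],\qquad G=T(z_0,0)+[-\lambda_0,\lambda_0]\,Te
\end{equation}
for some $z_0\in Z$ with $f(z_0)=1$ and some $\lambda_0\geq1$.

For $\eps>0$, the set $A_\eps=\{t\in\Omega\colon |(S^*f)(t)|>1-\eps\}$ has positive measure. Let $\tau_\eps$ be the essential supremum of the function $t\mapsto t$ on $A_\eps$, and let $\tau=\inf_{\eps>0}\tau_\eps\in[1,2]$. We claim that $(z_0,\tau)\in B$. Indeed, the set $E_i=\{t\in A_{1/i}\colon t>\tau-1/i\}$ has positive measure for every $i\in\N$. If
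$$
z_i=S\bigl(\mu(E_i)^{-1}\sign(S^*f)\,\chi_{E_i}\bigr),
$$
then $(z_i,\pm(\tau-1/i))\in B$ and $f(z_i)\longrightarrow1$. Hence any cluster point $y$ of the sequence $(T(z_i,0))$ satisfies $y\pm\tau Te\in G$. By \eqref{eq:face} we get $\tau\leq\lambda_0$, which proves the claim.

Consequently, there are triples $(w_i,\rho_i,\lambda_i)$, $i\in\N$, satisfying \eqref{eq:ball} with $Sw_i\longrightarrow z_0$ and $\lambda_i\longrightarrow\tau$. After passing to a subsequence, the measures $\rho_i\,d\mu$ and $w_i\,d\mu$ converge in the weak$^*$ topology of $C(\Omega)^*$ to a probability measure $\pi$ and to a measure $\sigma$ with $-\pi\leq\sigma\leq\pi$. Since
$$
f(Sw_i)\leq\int_\Omega|S^*f|\,\rho_i\,d\mu\leq1-\eps\int_{\Omega\setminus A_\eps}\rho_i\,d\mu
$$
and $f(Sw_i)\longrightarrow1$, the measure $\pi$ is carried by the closed set $\Omega\cap[1,\tau_\eps]$ for every $\eps>0$, hence by $\Omega\cap[1,\tau]$. On the other hand, $\int t\,d\pi\geq\lim_i\lambda_i=\tau$. It follows that $\tau\in\Omega$ and $\pi=\delta_\tau$, so $\sigma=c\,\delta_\tau$ for some $c\in\R$. Passing to the limit in \eqref{eq:repr}, we obtain $z_0=c\,\psi(\tau)$ in $V^*$. This is impossible, because $z_0\in Z\setminus\{0\}$ and $\psi(\tau)\notin Z$.
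\end{proof}

Our last goal is to produce Read norms on spaces which need not contain $c_0$. The main construction of \cite{KLMW} requires a weak$^*$ dense separable operator range in $X^*$ which meets $\lin\NA(X)$ only at zero. For separable $X$, we show that one functional outside $\lin\NA(X)$ is enough, and that even less will do. Linear spans are always understood algebraically.

\begin{theorem}\label{thm:read}
Let $X$ be a separable Banach space. Suppose that there is $a\in X^*$ such that every uncountable family of elements of $\NA(X)$ has an infinite subfamily whose linear span does not contain $a$. (This holds if $\lin\NA(X)\neq X^*$.) Then $X$ has an equivalent norm $p$ such that $\NA(X,p)$ meets every two-dimensional subspace of $X^*$ in at most countably many lines. In particular, $p$ is a Read norm.
\end{theorem}

Adding an image of $B_{\ell_2}$ to the unit ball, as in \cite{DGS}, leaves $\NA(X)$ unchanged. We let the set which is added at $x\in B_X$ depend on $a(x)$, and this bends $\NA(X)$ in the direction of $a$. The amount of bending is given by the following function.

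\begin{lemma}\label{lem:gamma}
There is a continuous function $\gamma\colon\ell_2\longrightarrow\R$ such that:
\begin{itemize}
\item[(i)] $\gamma(tv)=t\gamma(v)$ and $|\gamma(v)|\leq\|v\|_2$ for all $t\in\R$ and $v\in\ell_2$;
\item[(ii)] $\|\cdot\|_2+\lambda\gamma$ is convex whenever $|\lambda|\leq1$;
\item[(iii)] on a two-dimensional subspace of $\ell_2$, the function $\gamma$ agrees with any given linear functional on only finitely many lines through the origin.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\gamma(0)=0$ and
$$
\gamma(v)=\sum_{j=1}^\infty16^{-j^2}\,\frac{v_j^{2j+1}}{\|v\|_2^{2j}}\qquad (v\neq0).
$$
Continuity and (i) are clear. Let $v',v''$ be an orthonormal basis of a two-dimensional subspace. The $j$-th coordinate of $v'\cos\theta+v''\sin\theta$ has the form $r_j\cos(\theta-\theta_j)$, where $0\leq r_j\leq1$ and not all $r_j$ vanish. Thus
$$
g(\theta):=\gamma(v'\cos\theta+v''\sin\theta)=\sum_{j=1}^\infty b_j\cos^{2j+1}(\theta-\theta_j),
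$$
where $0\leq b_j\leq16^{-j^2}$ and not all $b_j$ vanish. The series defines an entire function, and on the real line
$$
|g|+|g''|\leq\sum_{j=1}^\infty16^{-j^2}\bigl(1+(2j+1)^2\bigr)<1.
$$
For $|\lambda|\leq1$, the function $q=1+\lambda g$ therefore satisfies $q+q''>0$. So the function given in polar coordinates by $rq(\theta)$ has a positive semidefinite Hessian away from the origin and, being continuous, is convex. This proves (ii).

If (iii) fails on our subspace then, by analyticity, $g$ is a linear combination of $\cos\theta$ and $\sin\theta$. Its complex Fourier coefficient of order $2j+1$ then vanishes for every $j\geq1$. The contribution of the $i$-th term of the series to this coefficient is zero if $i<j$, has modulus $2^{-2j-1}b_j$ if $i=j$, and has modulus at most $b_i$ if $i>j$. Writing $t_j=\sum_{i\geq j}b_i$, we get $b_j\leq2^{2j+1}t_{j+1}$, and so $t_j\leq16^jt_{j+1}$. Hence
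$$
t_1\leq16^{j(j-1)/2}\,t_j\leq2\cdot16^{j(j-1)/2-j^2}\longrightarrow0,
$$
contrary to $t_1>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:read}]
The functional $a$ is non-zero, and we may assume that $\|a\|=1$. Let $R\colon\ell_2\longrightarrow X$ be an operator with dense range, so that $R^*$ is injective. Consider
$$
\Gamma=\bigl\{(x,w)\in B_X\times\ell_2\colon \langle w,v\rangle\leq\|v\|_2+a(x)\gamma(v)\text{ for all }v\in\ell_2\bigr\}.
$$
This set is convex and weakly closed. By Lemma~\ref{lem:gamma}(i), it is bounded and symmetric, and it contains $B_X\times\{0\}$. The set
$$
B=\{x+Rw\colon (x,w)\in\Gamma\}
$$
is closed. Indeed, if $(x_i,w_i)\in\Gamma$ and $x_i+Rw_i\longrightarrow y$, then a subsequence of $(w_i)$ converges weakly to some $w$, and $(y-Rw,w)\in\Gamma$. So $B$ is the unit ball of an equivalent norm $p$.

For $x\in B_X$, the function $\|\cdot\|_2+a(x)\gamma$ is continuous and sublinear by Lemma~\ref{lem:gamma}(ii). The Hahn--Banach theorem then gives, for every $f\in X^*$,
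$$
\max\{f(x+Rw)\colon (x,w)\in\Gamma\}=f(x)+\gamma(R^*f)\,a(x)+\|R^*f\|_2.
$$
Taking the supremum over $x\in B_X$, we see that
\begin{equation}\label{eq:bend}
f\in\NA(X,p)\quad\Longleftrightarrow\quad f+\gamma(R^*f)\,a\in\NA(X).
\end{equation}

Suppose that a two-dimensional subspace $E\subset X^*$ contains an uncountable family $(f_i)_{i\in I}$ of pairwise linearly independent elements of $\NA(X,p)$. By \eqref{eq:bend} and the hypothesis, there is an infinite set $I_0\subset I$ such that $a$ is not in the span of the functionals $f_i+\gamma(R^*f_i)a$, $i\in I_0$. Take a linear map $\Lambda\colon X^*\longrightarrow\R$, not necessarily continuous, which vanishes on these functionals and has $\Lambda(a)=1$. Then $\gamma(R^*f_i)=-\Lambda(f_i)$ for all $i\in I_0$. So $\gamma$ agrees with a linear functional on infinitely many lines of the plane $R^*(E)$, which contradicts Lemma~\ref{lem:gamma}(iii).
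\end{proof}

Since $\NA(c_0)$ consists of the finitely supported sequences, this gives another proof that $c_0$ has a Read norm. For that space a sharper conclusion, with two lines in place of countably many, is due to Mart\'{\i}n \cite{Martin2}. The next result gives what seem to be the first examples without a copy of $c_0$.

\begin{corollary}\label{cor:L1}
Every separable Banach space $X$ containing an isomorphic copy of $L_1[0,1]$ has a Read norm.
\end{corollary}

\begin{proof}
Let $J\colon L_1[0,1]\longrightarrow X$ be an operator with $\|Jz\|\geq\|z\|_1$ for all $z$. We check the hypothesis of Theorem~\ref{thm:read} for the equivalent norm whose unit ball $B$ is the closure of $J(B_{L_1})+\frac15B_X$.

First, if $f\in X^*$ attains its supremum on $B$, then $g=J^*f\in L_\infty[0,1]$ is constant on a set of positive measure. To see this, assume that $g\neq0$ and that the supremum is attained at $\lim_i(Jz_i+\frac15x_i)$, where $z_i\in B_{L_1}$ and $x_i\in B_X$. Then $\int gz_i\longrightarrow\|g\|_\infty$ and, after discarding finitely many terms, $\|z_i-z_1\|_1\leq\frac12$ for all $i$. For $0<\eps<\|g\|_\infty$ and $A_\eps=\{|g|>\|g\|_\infty-\eps\}$, the first fact gives $\int_{A_\eps}|z_i|\longrightarrow1$, and then the second gives $\int_{A_\eps}|z_1|\geq\frac12$. Letting $\eps\to0$, we find that $|g|=\|g\|_\infty$ on a set of positive measure, as required.

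Since $J^*$ is onto, there is $a\in X^*$ such that $J^*a$ is the function $t\mapsto t$. From an uncountable family of functionals attaining their suprema on $B$ we can extract a sequence $(f_i)$ such that each $J^*f_i$ is constant on a set $E_i$ of measure at least $\delta$, for a fixed $\delta>0$. The points which belong to infinitely many $E_i$ form a set of measure at least $\delta$. Choose such a point $t_0$ outside all those finite intersections of the $E_i$ which are null, and let $I_0=\{i\colon t_0\in E_i\}$. Then $I_0$ is infinite, and for every $f\in\lin\{f_i\colon i\in I_0\}$ the function $J^*f$ is constant on a set of positive measure. So this span does not contain $a$.
\end{proof}

This completes the picture in every class of separable spaces in which the failure of the RNP is always caused by $c_0$ or $L_1[0,1]$. We record two instances.

\begin{corollary}\label{cor:classes}
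Let $X$ be a separable infinite-dimensional Banach space which has an unconditional basis or is a Lipschitz-free space. Then $X$ has a Read norm if and only if it fails the RNP.
\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{thm:prox}. Suppose that $X$ fails the RNP. If $X$ has an unconditional basis, then this basis is not boundedly complete, because separable dual spaces have the RNP. Hence $X$ contains $c_0$ \cite[Theorem~1.c.10]{LT}, and every separable space containing $c_0$ has a Read norm \cite[Theorem~4.1]{KLMW}. If $X$ is a Lipschitz-free space, then it contains $L_1[0,1]$ by \cite[Theorem~C]{AGPP}, and Corollary~\ref{cor:L1} applies.
\end{proof}

We do not know whether Corollary~\ref{cor:classes} holds for all separable infinite-dimensional spaces, nor whether ``Chebyshev'' can be replaced by ``proximinal'' in condition (iii) of Theorem~\ref{thm:cheb}. The predual of the James tree space is a natural test case.

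\begin{thebibliography}{99}

\bibitem{AGPP} R.~J.~Aliaga, C.~Gartland, C.~Petitjean, and A.~Proch\'azka, \emph{Purely 1-unrectifiable metric spaces and locally flat Lipschitz functions}, Trans. Amer. Math. Soc. \textbf{375} (2022), 3529--3567.

\bibitem{BG} P.~Bandyopadhyay and G.~Godefroy, \emph{Linear structures in the set of norm-attaining functionals on a Banach space}, J. Convex Anal. \textbf{13} (2006), 489--497.

\bibitem{Bourgain} J.~Bourgain, \emph{On dentability and the Bishop--Phelps property}, Israel J. Math. \textbf{28} (1977), 265--271.

\bibitem{BD} J.~Bourgain and F.~Delbaen, \emph{A class of special $\mathcal L_\infty$ spaces}, Acta Math. \textbf{145} (1980), 155--176.

\bibitem{Bourgin} R.~D.~Bourgin, \emph{Geometric aspects of convex sets with the Radon--Nikod\'ym property}, Lecture Notes in Math. 993, Springer, 1983.

\bibitem{DGS} G.~Debs, G.~Godefroy, and J.~Saint Raymond, \emph{Topological properties of the set of norm-attaining linear functionals}, Canad. J. Math. \textbf{47} (1995), 318--329.

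\bibitem{DU} J.~Diestel and J.~J.~Uhl, \emph{Vector measures}, Math. Surveys 15, Amer. Math. Soc., 1977.

\bibitem{ELR} G.~Ewald, D.~G.~Larman, and C.~A.~Rogers, \emph{The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space}, Mathematika \textbf{17} (1970), 1--20.

\bibitem{GM1} N.~Ghoussoub and B.~Maurey, \emph{The asymptotic-norming and the Radon--Nikod\'ym properties are equivalent in separable Banach spaces}, Proc. Amer. Math. Soc. \textbf{94} (1985), 665--671.

\bibitem{GM2} N.~Ghoussoub and B.~Maurey, \emph{$H_\delta$-embeddings in Hilbert space and optimization on $G_\delta$-sets}, Mem. Amer. Math. Soc. \textbf{62} (1986), no.~349.

\bibitem{Godefroy} G.~Godefroy, \emph{The Banach space $c_0$}, Extracta Math. \textbf{16} (2001), 1--25.

\bibitem{KLM} V.~Kadets, G.~L\'opez-P\'erez, and M.~Mart\'{\i}n, \emph{Some geometric properties of Read's space}, J. Funct. Anal. \textbf{274} (2018), 889--899; arXiv:1704.00791.

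\bibitem{KLMW} V.~Kadets, G.~L\'opez, M.~Mart\'{\i}n, and D.~Werner, \emph{Equivalent norms with an extremely nonlineable set of norm attaining functionals}, J. Inst. Math. Jussieu \textbf{19} (2020), 259--279; arXiv:1709.01756.

\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach spaces I}, Springer, 1977.

\bibitem{Martin1} M.~Mart\'{\i}n, \emph{On proximinality of subspaces and the lineability of the set of norm-attaining functionals of Banach spaces}, J. Funct. Anal. \textbf{278} (2020); arXiv:1805.05979.

\bibitem{Martin2} M.~Mart\'{\i}n, \emph{A Banach space whose set of norm-attaining functionals is algebraically trivial}, J. Funct. Anal. \textbf{288} (2025); arXiv:2406.07273.

\bibitem{MM} J.~Matou\v{s}ek and E.~Matou\v{s}kov\'a, \emph{A highly non-smooth norm on Hilbert space}, Israel J. Math. \textbf{112} (1999), 1--27.

\bibitem{Orno} P.~{\O}rno, \emph{A separable reflexive Banach space having no finite dimensional \v{C}eby\v{s}ev subspaces}, in: Banach spaces of analytic functions, Lecture Notes in Math. 604, Springer, 1977.

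\bibitem{Phelps} R.~R.~Phelps, \emph{Dentability and extreme points in Banach spaces}, J. Funct. Anal. \textbf{17} (1974), 78--90.

\bibitem{Read} C.~J.~Read, \emph{Banach spaces with no proximinal subspaces of codimension 2}, Israel J. Math. \textbf{223} (2018), 493--504; arXiv:1307.7958.

\bibitem{Rmoutil} M.~Rmoutil, \emph{Norm-attaining functionals need not contain 2-dimensional subspaces}, J. Funct. Anal. \textbf{272} (2017), 918--928.

\bibitem{Singer} I.~Singer, \emph{The theory of best approximation and functional analysis}, CBMS Regional Conf. Ser. in Appl. Math. 13, SIAM, 1974.

\bibitem{Zalgaller} V.~A.~Zalgaller, \emph{$k$-dimensional directions singular for a convex body $F$ in $\R^n$} (Russian), Zap. Nauchn. Sem. LOMI \textbf{27} (1972), 67--72.

\end{thebibliography}

\end{document}
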